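\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{xurl}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand\gen[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[The general Nullstellensatz by division]{A short constructive proof of the general Nullstellensatz by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained and constructive proof that $A[X]$ is Jacobson whenever the commutative ring $A$ is. Its only tools are division with remainder and comparison of coefficients. The method also shows that $A[X]$ is finitely Jacobson whenever $A$ is, which answers a question of Kuroki.
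\end{abstract}

\maketitle

\section{Introduction}
Throughout, a ring is commutative and unital, and it may be trivial. No argument uses excluded middle or any form of choice.

The general Nullstellensatz of Goldman \cite{Gol51} and Krull \cite{Kru51} says that the Jacobson property passes from $A$ to $A[X]$. Wessel \cite[Section 2.4.1]{Wes18} formulated this property without prime or maximal ideals, and Kuroki \cite{Kur24} proved the theorem constructively in that form. A quantitative version, with a proof along the same lines, followed in \cite{Kur25}. We know of no other constructive proof.

Kuroki's proof adapts a classical one by Emerton \cite{Eme}. It imports three results: an algebra generated by an integral element is integral, invertibility descends along integral extensions, and the nonconstant coefficients of an invertible polynomial are nilpotent. It then runs through a tower of quotients attached to an equation for $X$. At each stage it localizes, finds an integral equation for the given element $f$ of the Jacobson radical, and runs through a second tower attached to that equation.

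Here we prove the same theorem (\cref{main}) without any of the three imported results, and without localization or determinants. The main point is that no integral equation for $f$ is needed. We argue by induction on the degree of $f$ and write the inverse of $1-f$ in base $f$, with digits of smaller degree. The inductive hypothesis makes the digits unique. The expansion must therefore be a geometric series, and since it is finite, it is zero. The hypothesis on $A$ enters only when $f$ is constant (\cref{constants}). Both cases rest on one division lemma (\cref{division}).

Several ingredients have precedents. Reducing to constants and dividing by a relation of least degree are familiar from the classical theory of noncommutative Jacobson rings, where one works modulo a prime ideal; see Watters \cite{Wat75} and Ferrero and Parmenter \cite{FP89}. Filtration by degree is also used for Noetherian Ore extensions in \cite{Ore26}. In \cref{constants} we prove linear independence over a reduced ring that turns out to be trivial. This device comes from Blechschmidt's proof of generic freeness \cite{Ble18} and is in the spirit of Richman \cite{Ric88}. The way we remove a power of the leading coefficient in that lemma is taken from \cite[Section 3]{Kur25}.

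The proof of the main theorem is complete at the end of \cref{sec-main}. The final section is a supplement on finitely Jacobson rings. It removes the contraction hypothesis from the variant of the theorem in \cite[Section 4]{Kur24}.

\section{Jacobson rings}
In this section, we fix the terminology and record two reductions.

\begin{definition}[{\cite[Section 2.4.1]{Wes18}, \cite[Section 2]{Kur24}}]
For an ideal $I$ of a ring $A$, put
\begin{align*}
\Nil_AI&:=\{a\in A: a^n\in I\text{ for some }n\ge0\},\\
\Jac_AI&:=\{a\in A: 1\in I+\gen{1-ab}\text{ for all }b\in A\}.
\end{align*}
The ring $A$ is \emph{Jacobson} if $\Jac_AI\subseteq\Nil_AI$ for every ideal $I$.
\end{definition}

Thus $a\in\Jac_A0$ means that $1-ab$ is invertible for all $b$. This property passes to the multiples of $a$ and to the image of $a$ in any quotient. Moreover, $\Jac_AI$ is the preimage of $\Jac_{A/I}0$.

A ring $B$ is \emph{reduced} if $\Nil_B0=0$. An element $f\in B$ is \emph{regular} if the ideal $\Ann f:=\{y\in B:fy=0\}$ is zero. We use the same letter for an element and its images, and write $=_B$ for equality in $B$.

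\begin{proposition}\label{reduced}
A ring $A$ is Jacobson if and only if $\Jac_B0=0$ for every reduced quotient $B$ of $A$.
\end{proposition}
\begin{proof}
If $A$ is Jacobson and $A/I$ is reduced, then $\Jac_AI\subseteq\Nil_AI=I$. For the converse, let $I$ be any ideal. The ring $A/\Nil_AI$ is reduced, so $\Jac_AI\subseteq\Jac_A(\Nil_AI)\subseteq\Nil_AI$.
\end{proof}

When we want to prove that an element of a reduced ring is zero, the next lemma lets us assume that it is regular.

\begin{lemma}\label{regular}
Let $B$ be a reduced ring, $f\in B$, and $B':=B/\Ann f$. Then $B'$ is reduced, $f$ is regular in $B'$, and $f=_{B'}0$ implies $f=_B0$.
\end{lemma}
\begin{proof}
If $fy^m=_B0$ or $f^2y=_B0$, then $fy$ is nilpotent in $B$, so $fy=_B0$. This gives the first two assertions. Taking $y=1$ in the second case gives the third.
\end{proof}

\section{The general Nullstellensatz}\label{sec-main}
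In this section, we prove the main theorem. Given a quotient $B$ of $A[X]$, we write $R$ and $x$ for the images of $A$ and $X$ in $B$, and put
\[
V_n:=R+Rx+\cdots+Rx^{n-1}\qquad(n\ge1).
\]
When $B$ is replaced by a further quotient, $R$, $x$ and $V_n$ are replaced by their images.

We begin with the usual expansion in base $p$, with denominators cleared.

\begin{lemma}\label{division}
Let $B$ be a quotient of $A[X]$, $n\ge1$, $a\in R$, and $p\in ax^n+V_n$. For every $y\in B$, there are $k,m\ge0$ and $r_0,\ldots,r_m\in V_n$ such that
\[
a^ky=r_0+r_1p+\cdots+r_mp^m.
\]
\end{lemma}
\begin{proof}
Let $S$ be the $R$-module $V_n+V_np+V_np^2+\cdots$. We have $axV_n\subseteq V_n+Rp$, so $axS\subseteq S$. Since $1\in S$, all powers of $ax$ lie in $S$. If $y=\sum_{i=0}^kb_ix^i$ with $b_i\in R$, then $a^ky=\sum_{i=0}^kb_ia^{k-i}(ax)^i\in S$.
\end{proof}

The case $p=0$ takes care of the constants in the Jacobson radical.

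\begin{lemma}\label{constants}
If $A$ is Jacobson and $B$ is a reduced quotient of $A[X]$, then $R\cap\Jac_B0=0$.
\end{lemma}
\begin{proof}
Let $c\in R\cap\Jac_B0$. By \cref{regular}, we may assume that $c$ is regular in $B$. We show by induction on $n$ that $1,x,\ldots,x^{n-1}$ are linearly independent over $R$. For $n=1$, this holds because $R\subseteq B$.

Assume it for $n$, and let $ax^n+v=0$ with $a\in R$ and $v\in V_n$. It suffices to show that $a=0$. For any $b\in R$, the element $1-abc$ has an inverse $y\in B$. \Cref{division} with $p=0$ gives $a^ky\in V_n$ for some $k$. Comparing constant coefficients in
\[
(1-abc)(a^ky)=a^k,
\]
we see that $1-abc$ divides $a^k$ in $R$. It then divides both $(abc)^k$ and $1-(abc)^k$, so it is invertible in $R$. Hence $ac\in\Jac_R0$. As $R$ is a reduced quotient of $A$, \cref{reduced} gives $ac=0$. Since $c$ is regular, $a=0$. This completes the induction.

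Now write the inverse of $1-cx$ as $b_0+\cdots+b_mx^m$ with $b_i\in R$. Comparing coefficients gives $b_0=1$, $b_i=cb_{i-1}$ for $1\le i\le m$, and $cb_m=0$. Hence $c^{m+1}=0$, and so $c=0$.
\end{proof}

The case $p=f$ of \cref{division} does the rest.

\begin{theorem}[The General Nullstellensatz]\label{main}
For every Jacobson ring $A$, the ring $A[X]$ is Jacobson.
\end{theorem}
\begin{proof}
By \cref{reduced}, it suffices to show that $V_n\cap\Jac_B0=0$ for all $n\ge1$ and all reduced quotients $B$ of $A[X]$. We use induction on $n$, for all $B$ at once. The case $n=1$ is \cref{constants}.

Assume the claim for $n$, and let $f\in\Jac_B0$ lie in $ax^n+V_n$ with $a\in R$. By \cref{regular}, we may assume that $f$ is regular. The inductive hypothesis gives
\begin{equation}\label{digits}
V_n\cap fB=0.
\end{equation}
Let $y$ be the inverse of $1-f$. By \cref{division}, we can write $a^ky=r_0+r_1f+\cdots+r_mf^m$ with $r_i\in V_n$. Multiplying by $1-f$, we get
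\[
(r_0-a^k)+(r_1-r_0)f+\cdots+(r_m-r_{m-1})f^m-r_mf^{m+1}=0.
\]
All the coefficients lie in $V_n$. The first also lies in $fB$, so it vanishes by \eqref{digits}. Cancelling $f$ and repeating, we find that they all vanish:
\[
a^k=r_0=r_1=\cdots=r_m=0.
\]
Since $B$ is reduced, $a=0$. Hence $f\in V_n$, and $f=0$ by \eqref{digits}.
\end{proof}

\begin{corollary}
If $A$ is Jacobson, then so is every quotient of $A[X_1,\ldots,X_n]$.
\end{corollary}
\begin{proof}
Apply \cref{main} $n$ times. Quotients of Jacobson rings are Jacobson by \cref{reduced}.
\end{proof}

\begin{remark}
The proof never tests whether an element is zero, because $a$ is only a formal leading coefficient. It therefore applies to rings without decidable equality, and to ideals that are neither finitely generated nor detachable. Nor does the induction need to range over all ideals. To treat a given ideal $J$, it is enough to use the quotients of $A[X]$ by the ideals $\{p:sp\in\Nil_{A[X]}J\}$, which are indexed by the elements $s\in A[X]$.
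\end{remark}

\section{Finitely Jacobson rings}
In this section, we adapt the argument to finitely generated ideals.

\begin{definition}[{\cite[p.~9]{MDI22}; see also \cite[Section 1]{Lom23}}]
A ring $A$ is \emph{finitely Jacobson} if $\Jac_AI\subseteq\Nil_AI$ whenever the ideal $I$ is finitely generated.
\end{definition}

Kuroki \cite[Section 4]{Kur24} showed that this property passes to $A[X]$, provided that finitely generated ideals of $A[X]$ contract to finitely generated ideals of $A$. That paper leaves open whether the proviso can be dropped. It can.

\begin{theorem}\label{finite}
For every finitely Jacobson ring $A$, the ring $A[X]$ is finitely Jacobson.
\end{theorem}
\begin{proof}
Let $J\subseteq A[X]$ be a finitely generated ideal and $f\in\Jac_{A[X]}J$. We prove $f\in\Nil_{A[X]}J$ by induction on the formal degree $n$ of $f$, for all such $J$ at once. Put
\[
N:=\{p\in A[X]:fp\in\Nil_{A[X]}J\},\qquad B:=A[X]/N.
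\]
Since $J\subseteq N$, we have $f\in\Jac_B0$. By \cref{regular} applied to $A[X]/\Nil_{A[X]}J$, the ring $B$ is reduced, $f$ is regular in $B$, and it suffices to prove $f=_B0$.
\begin{enumerate}
\item Let $n=0$, so that $f=c\in A$. The proof of \cref{constants} uses the hypothesis on $A$ only to obtain the following statement: if $d\ge1$, the elements $1,\ldots,x^{d-1}$ are linearly independent over $R$, and $g\in N$ has formal degree $d$ and leading coefficient $a$, then $ac\in N$. We prove this statement from the present hypothesis.

Let $h_1,\ldots,h_t$ generate $J$. \Cref{division}, applied in $A[X]$ with $p=g$, gives $a^{k_i}h_i\equiv r_i\pmod g$ with $r_i$ of formal degree less than $d$. Each $r_i$ lies in $N$, and by linear independence so do its coefficients. Let $I\subseteq A\cap N$ be the ideal of $A$ generated by these finitely many coefficients. Put
\[
A':=(A/I)[1/a],\qquad C:=A'[X]/\gen g.
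\]
Then $J$ maps to zero in $C$. Since $a$ is invertible in $A'$, the elements $1,\ldots,X^{d-1}$ form a basis of $C$ over $A'$.

For $b\in A$, the element $1-abc$ is invertible modulo $J$, and hence in $C$. Comparing constant coefficients shows that it is invertible in $A'$. It therefore divides a power of $a$ in $A/I$, and so it is invertible in $A/I$, as in \cref{constants}. Thus $ac\in\Jac_AI\subseteq\Nil_AI\subseteq N$.

\item Let $n\ge1$. The proof of \cref{main} yields $f=_B0$ once \eqref{digits} is known. So let $r,z\in A[X]$ satisfy $r-fz\in N$, where $r$ has formal degree less than $n$. The ideal $J':=J+\gen{r-fz}$ is finitely generated and contained in $N$. Since $f\in\Jac_{A[X]}J'$ and $r\equiv fz\pmod{J'}$, we have $r\in\Jac_{A[X]}J'$. The inductive hypothesis gives $r\in\Nil_{A[X]}J'\subseteq N$, which proves \eqref{digits}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
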